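\documentclass[12pt,aps,prb,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{No-go Theorem of Quantum Bit Commitment:\\ The Exact Boundary for Trusted Third Parties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The no-go theorem of Mayers, Lo and Chau survives the addition of some trusted third parties, such as those that return all their registers to the users or measure only in public. Others, such as noisy classical channels, defeat it. We determine the boundary for all memoryless finite-dimensional third parties, with quantum inputs and outputs for both users. Exactly one of two cases occurs. In the first, the third party is equivalent, under local operations of the users, to a measurement with a public outcome. Every bit commitment protocol then has error above $0.15$, however many calls it makes. In the second, the third party yields composable bit commitment against unbounded quantum adversaries, and hence oblivious transfer and general secure two-party computation. The optimal commitment error with $n$ calls is then $2^{-\Theta(n)}$. For a one-way channel $\cN$, the first case occurs if and only if $\cN\circ\cR\circ\cN=\cN$ for some channel $\cR$.
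\end{abstract}

\maketitle

\section{Introduction}

Secure computation between two mistrustful users can be founded on either of the following primitives.

\begin{defn}[Bit Commitment]\label{def:bc}
Alice commits to a bit $b$ in a first phase and opens it in a second. The protocol has \emph{error} at most $\epsilon$ if three conditions hold.
\begin{enumerate}
\item When both are honest, Bob accepts $b$ with probability at least $1-\epsilon$.
\item For any strategy of Bob, his states after the first phase for $b=0$ and $b=1$ are within trace distance $\epsilon$ (\emph{concealing}).
\item After any first phase played by Alice, her probabilities $p_0$ and $p_1$ of successfully opening $0$ and $1$ satisfy $p_0+p_1\le1+\epsilon$ (\emph{binding}).
\end{enumerate}
\end{defn}

\begin{defn}[Oblivious Transfer]
Alice holds two bits and Bob holds an index. Bob obtains the bit he indexed and nothing else, and Alice obtains nothing.
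\end{defn}

Oblivious transfer suffices for all secure two-party computation~\cite{Kil88}, and with a quantum channel it can be built from commitments~\cite{BBCS91,Unr10}. Neither primitive can be built from a quantum channel alone~\cite{May97,LC97,Lo97,DKSW07}, and trusted coin flipping does not give commitments~\cite{Ken99}.

Dang and Bellot~\cite{DB07} studied which trusted third parties, or \emph{oracles}, leave the no-go theorem in force. They treated oracles that hand all their registers back to the users and oracles whose measurements are public. They concluded that a useful oracle must withhold or erase information. This is a necessary condition only.

Sufficient conditions are known for several families. For classical protocols, the channels that give commitments were characterized by Winter, Nascimento and Imai~\cite{WNI03}, following Cr\'epeau~\cite{Cre97}. The randomized functions that give oblivious transfer were characterized by Kraschewski, Maji, Prabhakaran and Sahai~\cite{KMPS14}. For quantum protocols, Fehr, Katz, Song, Zhou and Zikas~\cite{FKSZZ13} classified classical deterministic functionalities, and Dupuis, Fehr, Lamontagne and Salvail~\cite{DFLS16} settled their remaining case. The question for channels with quantum inputs was raised in~\cite{WNI03,DKSW07}. Hayashi and Warsi~\cite{HW22} found commitment capacities for channels with classical input and quantum output. Recently Chou~\cite{Chou26} did so for a class of channels that apply a random Weyl operator, including the erasure and depolarizing channels. We know of no earlier criterion that covers all quantum channels, or oracles that take quantum inputs from both users.

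\subsubsection*{Motivation and Contributions}

We give a necessary and sufficient condition for an arbitrary memoryless finite-dimensional oracle, in the model of~\cite{DB07} where the users also have a noiseless quantum channel. An oracle is \emph{transparent} if it is locally equivalent to a measurement whose outcome goes to both users, and \emph{opaque} otherwise (Definition~\ref{def:public}).
\begin{itemize}
\item With a transparent oracle, every commitment protocol has error above $0.15$ (Theorem~\ref{thm:nogo}).
\item Every opaque oracle gives composable commitments with error $2^{-\Omega(n)}$ from $n$ calls, and hence all secure two-party computations (Theorem~\ref{thm:go} and Corollary~\ref{cor:ot}).
\item No oracle gives an error below $2^{-O(n)}$ (Theorem~\ref{thm:lower}).
\end{itemize}
The second statement is the main one. The other two adapt known attacks and show that it is sharp. For one-way channels the criterion is a semidefinite feasibility problem, which we solve for qubits (Corollaries~\ref{cor:channel} and~\ref{cor:qubit}).

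The difficulty is that a cheater may give the oracle an input that imitates the honest one and reveals more. We handle this with a single entangled input state, on which the only undetectable attacks are those that would be undetectable on every input. The outer layer of our protocol, a syndrome followed by a hash, is the usual one~\cite{Cre97,DFLS16}.

\subsubsection*{Organization of the Paper}

Section~\ref{sec:overview} fixes the model and the results we quote. Section~\ref{sec:model} describes what a user can learn from an oracle without being noticed. Sections~\ref{sec:nogo} and~\ref{sec:go} prove the two sides of the dichotomy. Section~\ref{sec:channels} applies it to channels, and Section~\ref{sec:erasure} to the amount of information that must be erased.

\section{Overview of Protocols with an Oracle}\label{sec:overview}

\subsection{The Model}

An \emph{oracle} is a channel (a completely positive trace-preserving map) $\cN:A'B'\to AB$ between finite-dimensional registers. In a call, Alice supplies $A'$ and Bob supplies $B'$; they then receive $A$ and $B$. Registers may be one-dimensional, so shared states and one-way channels are included. Classical randomized functions are oracles that measure their inputs.

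We fix an isometric dilation $V:A'B'\to ABE$ in which $E$ has the least possible dimension, the Kraus rank of $\cN$. Each call uses a fresh $E$, out of reach of both users. The Choi state is $J=(\cN\otimes\id)(\Phi)$, where $\ket\Phi$ is maximally entangled between $A'B'$ and a reference $R$. We write $\Phi$ for $\proj\Phi$, and likewise for other vectors. Logarithms are binary and $h$ is the binary entropy.

A protocol has a fixed finite schedule of calls and of messages on a noiseless quantum channel. Skipped steps are filled with dummy states, and classical messages are measured on receipt. A cheater has unlimited quantum power.

Our impossibility results use Definition~\ref{def:bc}. Our protocol also meets the following stronger requirement. The ideal commitment takes $b$ from Alice, notifies Bob, and gives him $b$ when Alice opens; a cheater may abort it. A protocol is \emph{$\epsilon$-composable} if honest runs fail with probability at most $\epsilon$ and each user has a simulator with this property: a distinguisher who plays that user, chooses the honest input and sees the honest output has advantage at most $\epsilon$ in telling the protocol from the ideal commitment combined with the simulator. The simulator plays the oracle, so it holds $E$. It does not rewind, and its running time is unrestricted. By the hybrid argument, errors add under composition.

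\subsection{Known Tools}

\emph{Uhlmann's theorem}~\cite{Wat18}. If two pure states on $XY$ have marginals on $Y$ within trace distance $\epsilon$, a unitary on $X$ brings their overlap to at least $1-\epsilon$, and so their trace distance to at most $\sqrt{2\epsilon}$. Two purifications of one state differ by a partial isometry on the purifying system. Every extension of a state arises from a purification by a channel on that system.

\emph{Petz's theorem}~\cite{HJPW04}. If a state on $AFY$ has mutual informations $I(AF:Y)=I(A:Y)$, it is obtained from its marginal on $AY$ by a channel $A\to AF$.

\emph{The Koashi--Imoto theorem} (\cite{KI02}; see~\cite{HJPW04}, Theorem~9 and the proof of Theorem~6). Let $J$ be a state on $AY$ whose marginal on $A$ has full rank. There is a decomposition $A=\bigoplus_iA_i\otimes L_i$ such that $J=\bigoplus_iJ_i\otimes\omega_i$, with $J_i$ on $A_iY$ and $\omega_i$ a state on $L_i$. Moreover, every isometric dilation of a channel on $A$ that preserves $J$ has the form $\bigoplus_i1_{A_i}\otimes W_i$.

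\emph{Quantum strategies}~\cite{GW07}. For a fixed schedule of messages, the strategies of a party are represented by a compact convex set of positive operators $\sigma$. Each is realized by isometries with finite memory, and the opponent's final state is linear in $\sigma$. If the opponent ends with an outcome $z$, then $\Pr[z]=\tr(O_z\sigma)$ for a positive operator $O_z$. The maximum of $\Pr[z]$ over $\sigma$ is the least $\lambda$ such that $O_z\le\lambda O$, where $O$ represents some strategy of the opponent. Such an $O$ has $\tr(O\sigma)=1$ for all $\sigma$.

\emph{Privacy amplification}~\cite{TSSR11}. Let $x\in\{0,1\}^n$ be classical, in a possibly subnormalized state with quantum side information, and let $p$ be the optimal probability of guessing $x$. For uniform $u$, the bit $u\cdot x$ is within trace distance $\sqrt{p/2}$ of uniform, given $u$ and the side information. Revealing $\ell$ further classical bits multiplies $p$ by at most $2^\ell$.

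\section{Three-party Model for a General Oracle}\label{sec:model}

\subsection{Local Equivalence}

\begin{defn}[Wrapping]
An \emph{$A$-wrapping} of $\cN$ is an oracle $\cW'\circ\cN\circ\cW$. Here the channel $\cW$ maps a new input of Alice to $A'$ and a memory register, and $\cW'$ maps $A$ and this memory to a new output. Two oracles are \emph{$A$-equivalent} if each is an $A$-wrapping of the other. An \emph{$A$-extension} of $\cN$ is an $A$-wrapping $\tilde\cN:A'B'\to AFB$ with $\tr_F\circ\,\tilde\cN=\cN$, where $F$ goes to Alice. The same terms apply to Bob. Two oracles are \emph{equivalent} if a finite chain of $A$- and $B$-equivalences joins them.
\end{defn}

An $A$-extension describes extra information $F$ that Alice can collect without being noticed. It is $A$-equivalent to $\cN$.

\begin{lemma}\label{lem:equiv}
A protocol for one oracle gives a protocol for any equivalent oracle, with the same number of calls and the same error, both for Definition~\ref{def:bc} and in the composable sense.
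\end{lemma}

\begin{proof}
Let $\cN$ and $\cN'$ be $A$-equivalent, and take a protocol for $\cN'$. Honest Alice wraps each call to $\cN$ so that it becomes $\cN'$. A cheating Bob then faces the original protocol. A cheating Alice who calls $\cN$ can be reproduced exactly with $\cN'$, by the reverse wrapping. The case of Bob is symmetric.
\end{proof}

\subsection{Saturated Oracles}

We first give Alice everything that she could collect unnoticed. This plays the role of the removal of redundant inputs in~\cite{WNI03,KMPS14}.

\begin{defn}[Saturated Oracle]
An oracle $\cN$ is \emph{saturated} if there are orthogonal projectors $\Pi_i$ on $A$, summing to $1$, with two properties. First, $\cN=\sum_i\cN_i$, where the maps $\cN_i=\Pi_i\cN(\cdot)\Pi_i$ are nonzero. Second, every $A$-extension of $\cN$ has the form $\sum_i\cN_i\otimes\varphi_i$ for some states $\varphi_i$ on $F$.
\end{defn}

\begin{lemma}\label{lem:sat}
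Every oracle $\cN$ has a saturated $A$-wrapping $\cN_1$, with the same inputs, from which $\cN$ is recovered by a channel on Alice's output. In particular $\cN_1$ is $A$-equivalent to $\cN$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the class of $A$-wrappings of $\cN$ that have the same inputs and from which $\cN$ is recovered by a channel on Alice's output. On $\mathcal C$, consider the mutual information between Alice's output and $RB$ in the Choi state.

This quantity attains its maximum. Indeed, any preprocessing $\cW$ is an isometry $W:A'\to A'F_0$, with $\dim F_0=(\dim A')^2$, followed by a channel on $F_0$. So each member of $\mathcal C$ is a postprocessing of an oracle $\cN\circ W$ that gives $AF_0$ to Alice. That oracle is also in $\mathcal C$, and its mutual information is no smaller. The pairs consisting of such a $W$ and a channel $AF_0\to A$ that recovers $\cN$ form a compact set, and the mutual information is continuous on it.

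Among the maximizers, choose $\cN_1$ with the smallest output dimension for Alice. Call this output $A$ and the Choi state $J$. The marginal of $J$ on $A$ has full rank, by minimality. Apply the Koashi--Imoto theorem with $Y=RB$. Every $L_i$ is one-dimensional, since otherwise Alice could discard it reversibly and reduce her output. Let $\Pi_i$ project on the $i$th block, so that $J=\sum_i\Pi_iJ\Pi_i$.

An $A$-extension $\tilde\cN$ of $\cN_1$ belongs to $\mathcal C$. By maximality its Choi state has $I(AF:RB)=I(A:RB)$. By Petz's theorem this state is obtained from $J$ by a channel $A\to AF$, which preserves $J$ once $F$ is discarded. A dilation of this channel therefore has the form $\sum_i\Pi_i\otimes\ket{w_i}$. So the Choi state of $\tilde\cN$ is $\sum_i\Pi_iJ\Pi_i\otimes\varphi_i$, where $\varphi_i$ is the marginal of $\ket{w_i}$ on $F$.
\end{proof}

\subsection{An Input State that Constrains Both Users}

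Give Alice a register $P=P_1P_2R_P$ and Bob a register $Q=Q_1R_Q$. Here $P_1,P_2,Q_1$ are qubits, and $R_P,R_Q$ are copies of $R$. Define
\begin{equation}\label{eq:psi}
\ket\psi=\frac1{\sqrt2}\Big(\ket{0,0,0}_P\ket0_{Q_1}\ket\Phi_{A'B',R_Q}+\ket{1,0}_{P_1P_2}\ket{1,0}_Q\ket\Phi_{A'B',R_P}\Big).
\end{equation}
In the first branch Bob holds the reference of both inputs, and in the second Alice does. The qubit $P_2$ is an ancilla for later use. An honest call produces the state
$$
\rho=(\cN\otimes\id)(\psi)\quad\text{on }PAQB.
$$

\begin{lemma}\label{lem:rigid}
Let Alice hold $PA'$ and Bob hold $QB'$ in the state $\psi$. Suppose that one user makes the call honestly. The other applies arbitrary isometries before and after the call, and ends with the usual two registers and a further register $F$. If the final state on $PAQB$ is $\rho$, then the global state is $TV\ket\psi$ for an isometry $T:E\to EF$. Moreover,
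$$
\tilde\cN=\tr_E\big(TV(\cdot)V^\dagger T^\dagger\big)
$$
is an extension of $\cN$ for the deviating user.
\end{lemma}

\begin{proof}
Let Alice deviate, with isometries $W$ before the call and $W'$ after it. Both $W'VW\ket\psi$ and $V\ket\psi$ purify $\rho$. The marginal of $\psi$ on $A'B'$ is maximally mixed and $V$ is minimal, so $V\ket\psi$ has a full-rank marginal on $E$. Hence
$$
W'VW\ket\psi=TV\ket\psi
$$
for an isometry $T:E\to EF$.

None of these operators acts on $Q$. Apply $\bra0_{Q_1}$ to both sides. In the remaining branch, $R_Q$ is maximally entangled with $A'B'$. So for every input vector $\ket v$ on $A'B'$,
$$
W'VW\big(\ket{0,0,0}_P\ket v\big)=\ket{0,0,0}_P\,TV\ket v .
$$
Thus $\tilde\cN$ is an $A$-wrapping of $\cN$: prepare $P$ in $\ket{0,0,0}$, apply $W$, call the oracle, apply $W'$ and discard $P$. Discarding $F$ gives back $\cN$. If Bob deviates, apply $\bra1_{P_1}$ instead.
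\end{proof}

The point is that one isometry $T$ governs both branches of~\eqref{eq:psi}. The branch in which the cheater lacks the reference therefore controls the branch in which the cheater holds it. Certification of a mixed state up to an operation on its purifying system also appears in~\cite{DFLS18}.

\section{Third Parties Subject to the No-go Theorem}\label{sec:nogo}

\begin{defn}[Public, Transparent and Opaque Oracles]\label{def:public}
An oracle is \emph{public} if it has the form $\sum_kK_k(\cdot)K_k^\dagger$, where $K_k=(\Pi_k\otimes\Pi'_k)K_k$ for mutually orthogonal projectors $\Pi_k$ on $A$ and mutually orthogonal projectors $\Pi_k'$ on $B$. An oracle is \emph{transparent} if it is equivalent to a public one, and \emph{opaque} otherwise.
\end{defn}

A public oracle makes a measurement, tells both users the outcome $k$, and distributes the remaining quantum state between them. The post-empty oracles of~\cite{DB07} have a single outcome. Their publicly measuring oracles and coin flipping are also public. The definition is symmetric in Alice and Bob.

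\begin{theorem}\label{thm:nogo}
Every bit commitment protocol with a transparent oracle has error greater than $0.15$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:equiv} we may assume that the oracle is public. We then use the attack of~\cite{May97,LC97}, in the three-party form of~\cite{DB07}.

Purify both users. Let each copy every outcome $k$ into a register that is never touched again. This changes nothing, since $E$ already holds a copy. After the commit phase the state is
$$
\ket{\Psi_b}=\sum_t\ket t_{\rm Alice}\ket t_{\rm Bob}\ket t_E\ket{\Psi_{b,t}},
$$
where $t$ lists the outcomes. The marginal on Bob's side together with $E$ is obtained from Bob's marginal by copying $t$. If the error is $\epsilon$, these joint marginals for $b=0,1$ are therefore within distance $\epsilon$. So a unitary on Alice's side takes $\Psi_0$ to within $\sqrt{2\epsilon}$ of $\Psi_1$.

After committing to $0$, Alice thus achieves $p_0\ge1-\epsilon$ and $p_1\ge1-\epsilon-\sqrt{2\epsilon}$. Binding gives $3\epsilon+\sqrt{2\epsilon}\ge1$, which forces $\epsilon>0.15$.
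\end{proof}

\section{Third Parties that Defeat the No-go Theorem}\label{sec:go}

\begin{theorem}\label{thm:go}
For every opaque oracle there is $c>0$ such that, for all large $n$, some bit commitment protocol with $n$ calls has error at most $2^{-cn}$ and is $2^{-cn}$-composable. Either user can be the committer.
\end{theorem}

By symmetry we let Alice commit. By Lemmas~\ref{lem:equiv} and~\ref{lem:sat} we may assume that $\cN$ is saturated. We analyze one round against users who pass their tests exactly, and then repeat the round.

\subsection{One Round}

Put $J_i=\Pi_iJ\Pi_i$ and $\rho_i=\Pi_i\rho\Pi_i$. Consider the real vector space of Hermitian operators $G$ on $RA$ such that $\tr(GJ_i)=0$ for all $i$. Let $G_1,\dots,G_m$ span it, with $m\ge1$ and $\|G_g\|\le1$. Identify $R$ with $R_P$, put $C_g=\proj1_{P_1}\otimes G_g$, and define
$$
U_g=\begin{pmatrix}C_g&\sqrt{1-C_g^2}\\ \sqrt{1-C_g^2}&-C_g\end{pmatrix},
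$$
where the blocks refer to the qubit $P_2$. This is a unitary on $PA$ with $U_g^2=1$. By~\eqref{eq:psi},
\begin{equation}\label{eq:orth}
\tr(U_g\rho_i)=\tfrac12\tr(G_gJ_i)=0\qquad\text{for all }g,i.
\end{equation}

Fix informationally complete measurements on $PA'$ and on $PAQB$. For a positive operator $\tau$ on either space, let $\st(\tau)$ be its vector of outcome weights. This vector determines $\tau$. Put $\mu_{\rm in}=\st(\psi_{PA'})$ and $\mu=\st(\rho)$. A round has a parameter $\delta>0$ and runs as follows.
\begin{enumerate}
\item Bob prepares $\psi$ and sends $PA'$ to Alice.
\item With probability $\delta$, Alice announces an \emph{input test} and measures $PA'$. The round ends.
\item Otherwise they call the oracle on $A'B'$.
\item With probability $\delta$, Alice announces an \emph{output test}. Bob sends $QB$, she measures $PAQB$, and the round ends.
\item Otherwise this is a \emph{key round}. Alice draws $g\in\{1,\dots,m\}$ and $x\in\{0,1\}$ uniformly. She applies $U_g^x$ to $PA$, and sends $PA$ and $g$ to Bob.
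\end{enumerate}
To open a key round, Alice later announces $x$. Bob can then apply $U_g^x$ and test for $\rho$.

\subsection{Binding in One Round}

Let $\sigma$ be a strategy of Alice for one round and its opening. Let $\tau(\sigma)$ be the subnormalized state of $PAQB$, in the event of a key round, after Bob applies $U_g^x$. Call $\sigma$ \emph{exact} if $\tau(\sigma)=\rho$. The exact strategies form a compact convex set. It contains the honest strategy that never asks for a test.

\begin{lemma}\label{lem:bind}
For each $g$ there is a binary measurement on $PAQBE$ with the following property. For every exact strategy of Alice, its outcome before the opening equals the bit $x$ that she later announces, with probability one.
\end{lemma}

\begin{proof}
Let $\omega_{g,x}(\sigma)$ be the subnormalized state of $PAQBE$, before Bob applies $U_g^x$, in the event of a key round with values $g$ and $x$. It is linear in $\sigma$. We show first that $\omega_{g,0}(\sigma)$ and $\omega_{g,1}(\sigma)$ have orthogonal supports when $\sigma$ is exact.

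An exact strategy always leads to a key round. Purify it, keeping $g$ and $x$ in registers and calling Alice's remaining memory $F_0$. Bob's operation $U_g^x$ acts only on registers that Alice sends, so we may count it as part of her isometry after the call. The resulting state is
$$
\sum_{g,x}\ket{g,x}\ket{\Xi_{g,x}}_{PAQBEF_0}.
$$
Apply Lemma~\ref{lem:rigid}, with $F$ consisting of $g$, $x$ and $F_0$. Since $\cN$ is saturated, the marginal on $PAQBF$ is $\sum_i\rho_i\otimes\varphi_i$. By~\eqref{eq:orth},
$$
\tr_{PAQBE}\big(U_g\ket{\Xi_{g,1}}\bra{\Xi_{g,0}}\big)=\sum_i\tr(U_g\rho_i)\,\bra{g,1}\varphi_i\ket{g,0}=0
$$
as an operator on $F_0$. Expand $U_g\ket{\Xi_{g,1}}$ and $\ket{\Xi_{g,0}}$ in a basis of $F_0$. The identity says that every component of the first is orthogonal to every component of the second. These components span the supports of $\omega_{g,1}(\sigma)$ and $\omega_{g,0}(\sigma)$.

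It remains to make the measurement independent of $\sigma$. Choose $\sigma^*$ in the relative interior of the set of exact strategies. For any exact $\sigma$ we can write $\sigma^*=\lambda\sigma+(1-\lambda)\sigma'$, with $\lambda>0$ and $\sigma'$ exact. So the support of $\omega_{g,x}(\sigma)$ lies in that of $\omega_{g,x}(\sigma^*)$. The projector on the support of $\omega_{g,1}(\sigma^*)$, with its complement, is the required measurement.
\end{proof}

For any strategy $\sigma$ of Alice, let $e(\sigma)$ be the probability that the round is a key round and this measurement differs from $x$. The function $e$ is linear and vanishes on exact strategies.

\subsection{Concealing in One Round}

Now let $\sigma$ be a strategy of Bob. Let $\tau_{\rm in}(\sigma)$ be the state that Alice measures, given an input test, and $\tau_{\rm out}(\sigma)$ the state that she measures, given an output test. Call $\sigma$ \emph{exact} if $\tau_{\rm in}(\sigma)=\psi_{PA'}$ and $\tau_{\rm out}(\sigma)=\rho$. Let $\xi(\sigma)$ be the state of $PAE$ after the call, given no input test, and put
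$$
\Delta_g(\sigma)=\tr_{PA}\big(U_g\,\xi(\sigma)\big).
$$
This is an operator on $E$. All these quantities are linear in $\sigma$ and independent of $\delta$.

\begin{lemma}\label{lem:conceal}
If some exact $\sigma$ has $\Delta_g(\sigma)=0$ for all $g$, then $\cN$ is $B$-equivalent to a public oracle $\cM:A'B'\to AB_1B_2$ with Choi state
\begin{equation}\label{eq:normal}
\sum_i\proj i_{B_1}\otimes\proj{\chi_i}_{RAB_2},\qquad \Pi_i\ket{\chi_i}=\ket{\chi_i}.
\end{equation}
\end{lemma}

\begin{proof}
Purify Bob. Since $\tau_{\rm in}(\sigma)=\psi_{PA'}$, his first message leaves him with a purification of $\psi_{PA'}$. So we may assume that he prepares $\psi$ and then applies an isometry. Lemma~\ref{lem:rigid}, applied to his answer to the output test, gives an isometry $T$ and a $B$-extension $\tilde\cN$. His action after the call does not affect $PAE$, so $\xi(\sigma)$ is a marginal of $TV\ket\psi$.

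Put $\ket\Theta=TV\ket\Phi$, which purifies the Choi state of $\tilde\cN$. By the definition of $U_g$,
$$
\Delta_g(\sigma)=\tfrac12\tr_{RA}(G_g\Theta_{RAE}).
$$
So the linear map $G\mapsto\tr_{RA}(G\Theta_{RAE})$ vanishes on the common kernel of the functionals $G\mapsto\tr(GJ_i)$. It must equal $\sum_i\tr(GJ_i)\,\theta_i$ for some operators $\theta_i$ on $E$. Equivalently,
$$
\Theta_{RAE}=\sum_i(\tr_BJ_i)\otimes\theta_i .
$$
The operators $\tr_BJ_i$ are nonzero, have orthogonal supports and sum to $\Theta_{RA}$. Hence each $\theta_i$ is a state.

Let $\ket{\chi_i}$ purify $\tr_BJ_i$ and let $\ket{\hat\theta_i}$ purify $\theta_i$. Then
$$
\ket{\Theta'}=\sum_i\ket i_{B_1}\ket{\chi_i}_{RAB_2}\ket{\hat\theta_i}_{EB_3}
$$
is another purification of $\Theta_{RAE}$. Bob can therefore pass from $\Theta$ to $\Theta'$ and back by channels between $BF$ and $B_1B_2B_3$.

Since $\tilde\cN$ is a $B$-wrapping of $\cN$, its Choi state $\tr_E\Theta$ commutes with every $\Pi_i$. So does $\tr_E\Theta'$. The cross terms in $i$ thus vanish, and
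$$
\tr_E\Theta'=\sum_i\proj i\otimes\chi_i\otimes\tr_E\hat\theta_i .
$$
Bob can discard $B_3$, and can recreate it from $i$. Discarding it leaves~\eqref{eq:normal}. This is the Choi state of a public oracle, with Kraus operators defined by $K_i\ket\Phi=\ket i\ket{\chi_i}$. That oracle is $B$-equivalent to $\tilde\cN$, and hence to $\cN$.
\end{proof}

As $\cN$ is opaque, the compact convex set of tuples $(\Delta_g(\sigma))_g$, with $\sigma$ exact, does not contain $0$. A separating hyperplane gives $\gamma\in(0,\frac14]$ and operators $Y_g$ on $E$, with $\|Y_g\|\le1$, such that
\begin{equation}\label{eq:q}
q(\sigma):=\frac12-\frac1{2m}\sum_g\operatorname{Re}\tr\big(Y_g\Delta_g(\sigma)\big)\le\frac12-2\gamma
\end{equation}
for every exact $\sigma$.

The number $q(\sigma)$ is a probability in the following \emph{virtual key round}. Take a qubit $E'$ in the state $\ket0$, and a unitary $\hat Y_g$ on $EE'$ with $\bra0\hat Y_g\ket0=Y_g$. Replace Alice's bit $x$ by a qubit $X$ in the state $\ket+$. Controlled on $X$, apply $U_g$ to $PA$ and $\hat Y_g$ to $EE'$, and then send $PA$ and $g$ to Bob. Measuring $X$ in the computational basis reproduces the real joint state of $x$ and Bob's registers. Measuring it in the basis $\ket\pm$ gives the outcome $-$ with probability $q(\sigma)$.

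\subsection{Repetition}

The next lemma reduces attacks on many rounds to attacks on one. It rests on the product property of semidefinite programs, which is known in this setting~\cite{MS07,MW12}.

\begin{lemma}\label{lem:rep}
Let a verifier interact with a cheater and end with an outcome in a finite set $Z$. Let $\mathcal P$ be the set of outcome distributions that cheaters can produce. Now let one cheater interact with $n$ independent copies of the verifier, with their messages interleaved in any fixed order. The empirical distribution of the $n$ outcomes is within $\ell_1$-distance $\eta$ of $\mathcal P$, except with probability at most $(n+1)^{|Z|}e^{-n\eta^2/2}$.
\end{lemma}

\begin{proof}
Take weights $v:Z\to(0,1]$, and put $\lambda=\max_{p\in\mathcal P}\langle v,p\rangle$. The operator $O_v=\sum_zv(z)O_z$ describes the acceptance of a verifier who finally accepts with probability $v(z)$. So $O_v\le\lambda O$ for some strategy $O$, and $O_v^{\otimes n}\le\lambda^nO^{\otimes n}$. The operator $O^{\otimes n}$ represents $n$ copies of that strategy, run in the given order. Therefore every cheater satisfies
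$$
\mathbb E\prod_{j=1}^nv(z_j)\le\lambda^n .
$$
By scaling, this holds for all positive weights.

Let $f$ be a distribution at distance more than $\eta$ from the compact convex set $\mathcal P$. There is $t:Z\to[-1,1]$ with $\langle t,f\rangle\ge a+\eta$, where $a=\max_{p\in\mathcal P}\langle t,p\rangle$. For $v=e^{\eta t}$, Hoeffding's lemma gives $\lambda\le e^{\eta a+\eta^2/2}$. By Markov's inequality, the empirical distribution equals $f$ with probability at most $e^{-n\eta^2/2}$. There are at most $(n+1)^{|Z|}$ empirical distributions.
\end{proof}

\subsection{The Protocol}

Put $\kappa=1-h(\frac12-\frac\gamma2)>0$. Choose $\beta\in(0,\frac18]$ with $h(4\beta)\le\kappa/4$. Then choose a positive $\delta\le\min\{\beta/3,\kappa/12,\gamma/2\}$ so small that, for all strategies of Alice and of Bob respectively,
\begin{align}
\|\st(\tau(\sigma))-\mu\|_1\le4\delta&\ \Longrightarrow\ e(\sigma)\le\beta,\label{eq:robA}\\
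\|\st(\tau_{\rm in}(\sigma))-\mu_{\rm in}\|_1+\|\st(\tau_{\rm out}(\sigma))-\mu\|_1\le3\delta&\ \Longrightarrow\ q(\sigma)\le\tfrac12-\gamma.\label{eq:robB}
\end{align}
Such a $\delta$ exists by compactness. The strategy sets and the continuous functions involved do not depend on $\delta$. Counterexamples for arbitrarily small $\delta$ would thus accumulate at an exact strategy, contradicting Lemma~\ref{lem:bind} or~\eqref{eq:q}. None of these constants depends on $n$.

Fix a binary matrix $H$ with $n$ columns and $\ell=\lfloor\kappa n/4\rfloor+1$ rows whose kernel has no nonzero word of weight at most $4\beta n$. A random matrix has this property with positive probability, since there are at most $2^{h(4\beta)n}<2^\ell$ such words.

Below, the \emph{frequency} of an outcome is its number of occurrences divided by $n$.

\medskip\noindent\emph{Commit phase.}
\begin{enumerate}
\item Run $n$ rounds in sequence. Let $x_j$ be Alice's bit in round $j$, with $x_j=0$ outside the key rounds.
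\item Let $f_{\rm in}$ and $f_{\rm out}$ be the vectors of outcome frequencies in the input and output tests. Alice aborts unless
$$
\Big\|\frac{f_{\rm in}}\delta-\mu_{\rm in}\Big\|_1+\Big\|\frac{f_{\rm out}}{\delta(1-\delta)}-\mu\Big\|_1\le\delta .
$$
\item Alice draws a uniform $u\in\{0,1\}^n$. She sends $u$, $s=Hx$ and $w=b\oplus(u\cdot x)$.
\end{enumerate}

\noindent\emph{Opening phase.}
\begin{enumerate}
\item Alice sends $b$ and the bits $x_j$ of the key rounds. Bob sets the other bits to $0$.
\item Bob privately marks each key round with probability $\delta$. In each marked round he applies $U_{g_j}^{x_j}$ and measures $PAQB$. Let $f$ be the vector of outcome frequencies.
\item Bob accepts if $Hx=s$, $w=b\oplus(u\cdot x)$ and $\|f/\delta-\mu\|_1\le3\delta$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:go}]
We use Lemma~\ref{lem:rep} twice, with $\eta=\delta^2$. Let $\nu=2^{-\Omega(n)}$ bound both failure probabilities.

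\emph{Correctness.} For honest users, $f_{\rm in}$ and $f_{\rm out}$ have means $\delta\mu_{\rm in}$ and $\delta(1-\delta)\mu$. The mean of $f/\delta$ is $(1-\delta)^2\mu$, which is within $2\delta$ of $\mu$. Both tests thus have a constant margin. By Hoeffding's inequality they fail with probability $2^{-\Omega(n)}$.

\emph{Binding.} We define an extractor that holds Bob's registers and the registers $E$ at the end of the commit phase. It draws Bob's marks in advance. In each unmarked key round it performs the measurement of Lemma~\ref{lem:bind} and calls the outcome $\hat x_j$. In the other rounds it sets $\hat x_j=0$. Bob never uses the measured registers again, so this does not affect the execution.

Apply Lemma~\ref{lem:rep} to the verifier made of Bob, the oracle and the extractor, for one round and its opening. Its outcome is one of: not a key round; marked, with a measurement result; unmarked and correct; unmarked and wrong. For a one-round strategy $\sigma$, the marked outcomes have weights $\delta\st(\tau(\sigma))$, and the last outcome has weight $(1-\delta)e(\sigma)$.

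Except with probability $\nu$, the observed frequencies are within $\delta^2$ of the weights of some $\sigma$. If Bob accepts, this $\sigma$ satisfies $\|\st(\tau(\sigma))-\mu\|_1\le4\delta$, so $e(\sigma)\le\beta$ by~\eqref{eq:robA}. At most $(\beta+\delta^2)n$ rounds are then unmarked and wrong. Acceptance also implies that at most $\delta(1+3\delta)n\le2\delta n$ rounds are marked. Hence the opened $x$ is within Hamming distance $2\beta n$ of $\hat x$.

By the choice of $H$, at most one word $x^*$ with $Hx^*=s$ lies within $2\beta n$ of $\hat x$. The extractor outputs $\hat b=w\oplus(u\cdot x^*)$, or $0$ if there is no such word. This bit is fixed before the opening, and Bob accepts a bit different from $\hat b$ with probability at most $\nu$. Therefore $p_0+p_1\le1+2\nu$.

\emph{Concealing.} We use the phase-error argument familiar from key distribution~\cite{Koa09,BF10}. Make every key round virtual. Apply Lemma~\ref{lem:rep} to the verifier made of Alice and the oracle, who measures $X$ in the basis $\ket\pm$. For a one-round strategy $\sigma$, the test outcomes have weights $\delta\st(\tau_{\rm in}(\sigma))$ and $\delta(1-\delta)\st(\tau_{\rm out}(\sigma))$. The outcome $-$ has weight $(1-\delta)^2q(\sigma)$.

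Except with probability $\nu$, the frequencies are within $\delta^2$ of the weights of some $\sigma$. If Alice does not abort, this $\sigma$ satisfies the hypothesis of~\eqref{eq:robB}, because $\delta+\delta/(1-\delta)\le3\delta$. The outcome $-$ then occurs at most $(\frac12-\gamma+\delta^2)n\le(\frac12-\frac\gamma2)n$ times. Whenever Alice does not abort, there are also at least $(1-3\delta)n$ key rounds.

Now leave the qubits $X$ unmeasured. Let $\ket\Omega$ be the subnormalized purified state after step~2 in the event of no abort. Let $\ket{\Omega'}$ be its projection on the strings of signs with at most $(\frac12-\frac\gamma2)n$ minus signs. We have shown that $\|\ket\Omega-\ket{\Omega'}\|^2\le\nu$. So the two states are within trace distance $\sqrt\nu$.

Fix the set of key rounds, and let $k$ be its size. The corresponding component of $\ket{\Omega'}$ is $\sum_{z\in S}\ket z\ket{\Omega_z}$. Here $S$ is a set of at most $2^{(1-\kappa)n}$ strings of signs, and $|\langle x|z\rangle|^2=2^{-k}$. For any measurement $\{M_x\}$ by which Bob guesses $x$, the Cauchy--Schwarz inequality gives
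$$
\sum_x\Big\|\sum_{z\in S}\langle x|z\rangle\sqrt{M_x}\ket{\Omega_z}\Big\|^2\le|S|\,2^{-k}\sum_{z\in S}\langle\Omega_z|\Omega_z\rangle .
$$
Summing over the sets of key rounds, Bob guesses $x$ in $\Omega'$ with probability at most $2^{-(\kappa-3\delta)n}\le2^{-3\kappa n/4}$. Given $s$, the probability is at most $2^{1-\kappa n/2}$. By privacy amplification, $u\cdot x$ is within $2^{-\kappa n/4}$ of uniform. Nothing depends on $b$ when Alice aborts. Hence Bob's states for $b=0$ and $b=1$ are within
$$
\epsilon'=2\big(\sqrt\nu+2^{-\kappa n/4}\big).
$$

\emph{Composability.} Against Alice, the simulator runs Bob, the oracle and the extractor, and gives $\hat b$ to the ideal commitment. It opens if Bob accepts $\hat b$, and aborts otherwise. Its error is at most $\nu$.

Against Bob we need one Uhlmann transformation that works for all his strategies. We use the minimax argument of~\cite{CDPSW13,GRS18}. Run Alice and the oracle in purified form, and call their joint memory $D$. The abort flag is among the messages that they send. For a purified strategy $\sigma$ of the distinguisher, let $\ket{\Psi_b^\sigma}$ be the state after a commitment to $b$. For a contraction $C$ on $D$, consider
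$$
\operatorname{Re}\,\bra{\Psi_1^\sigma}C\ket{\Psi_0^\sigma}.
$$
This is real-linear in $C$. It is also linear in $\sigma$, as one sees by controlling $b$ with a private qubit in the state $\ket+$. For each $\sigma$, Uhlmann's theorem makes it at least $1-\epsilon'$ for some $C$. Both variables range over compact convex sets, so by the minimax theorem one $C$ achieves this for all $\sigma$.

A channel on $D$ that has $C$ as one of its Kraus operators takes $\Psi_0^\sigma$ to a state of fidelity at least $1-\epsilon'$ with $\Psi_1^\sigma$. The trace distance is then at most $\sqrt{2\epsilon'}$. The simulator commits to $0$, applies this channel if the ideal commitment opens to $1$, and opens honestly.

All the errors are $2^{-\Omega(n)}$, which proves the theorem.
\end{proof}

\begin{corollary}\label{cor:ot}
An opaque oracle gives oblivious transfer, and every polynomial-time classical two-party computation with abort, with polynomially many calls and negligible composable error. With a transparent oracle, the composable error of oblivious transfer is bounded below by an absolute positive constant.
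\end{corollary}

\begin{proof}
Unruh~\cite{Unr10} realizes these tasks from ideal commitments and a quantum channel, with negligible statistical error in the quantum universal composability model. Replace each commitment by the protocol of Theorem~\ref{thm:go}.

Conversely, $k$ ideal oblivious transfers give a composable commitment with error $2^{-k/2}$~\cite{WW12}. Fix a large $k$. Oblivious transfer with a sufficiently small error would then contradict Theorem~\ref{thm:nogo}.
\end{proof}

The proof of Theorem~\ref{thm:go} used opacity only to exclude the conclusion of Lemma~\ref{lem:conceal}. Together with Theorem~\ref{thm:nogo}, this shows that chains of length two suffice in Definition~\ref{def:public}.

\begin{corollary}\label{cor:normal}
An oracle is transparent if and only if its saturated form $\cN_1$ is $B$-equivalent to a public oracle with Choi state~\eqref{eq:normal}.
\end{corollary}

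\section{Channel-based Protocols}\label{sec:channels}

\begin{corollary}\label{cor:channel}
A one-way channel $\cN:A'\to B$ is transparent if and only if there is a channel $\cR:B\to A'$ with $\cN\circ\cR\circ\cN=\cN$. Every other channel gives bit commitment and oblivious transfer.
\end{corollary}

\begin{proof}
Let $\cN$ be transparent, and take $\cN_1$ and $\cM$ from Corollary~\ref{cor:normal}. Bob has no input, so $\cM=\mathcal T\circ\cN_1$ for a channel $\mathcal T$ on his side. Alice has no output from $\cN$, so $\cN_1=(\id_A\otimes\cN)\circ\cW$ for a channel $\cW:A'\to AA'$. Also $\tr_A\circ\,\cN_1=\cN$.

Put $\zeta_i=\Pi_i(\cW\otimes\id)(\Phi)\Pi_i$. Applying $\cN$ to $\sum_i\zeta_i$ gives the Choi state of $\cN_1$, because that state is block diagonal in $i$. The operator $\zeta_i$ has the same marginal on $RA$ as the pure state $\chi_i$. So $\zeta_i=\cR_i(\chi_i)$ for a channel $\cR_i:B_2\to A'$. Let $\cR'$ read $i$ from $B_1$ and apply $\cR_i$. Comparing Choi states gives $\cN\circ\cR'\circ\cM=\cN_1$. Discarding $A$, we get $\cN\circ(\cR'\circ\mathcal T)\circ\cN=\cN$.

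Conversely, suppose that $\cR$ exists. The channel $\cE=\cN\circ\cR$ is idempotent and satisfies $\cE\circ\cN=\cN$, so it is $A$-equivalent to $\cN$. Its range is its set of fixed points. By the structure theorem for fixed points~\cite{BNPV10}, these are the operators $\bigoplus_iX_i\otimes\omega_i$ on a subspace $\bigoplus_iS_i\otimes L_i$ of $B$, with $X_i$ arbitrary and $\omega_i$ fixed states.

Let $\iota$ be the channel on $\bigoplus_iS_i$ that measures $i$ and appends $\omega_i$. Let $\pi$ be a channel on $B$ that, on the above subspace, measures $i$ and discards $L_i$. Then $\cE=\iota\circ\pi\circ\cE$ and $\iota=\cE\circ\iota$, so $\cE$ is $A$-equivalent to $\iota$. Since $\iota\circ\pi\circ\iota=\iota$, the channel $\iota$ is $B$-equivalent to $\pi\circ\iota$, which only measures $i$. Alice can measure $i$ herself before sending. So $\pi\circ\iota$ is $A$-equivalent to a public oracle.
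\end{proof}

The condition is linear in $\cR$, so it is a semidefinite feasibility problem.

\begin{corollary}\label{cor:qubit}
The transparent qubit channels are the constant channels, the unitary channels, and complete dephasing preceded and followed by unitaries.
\end{corollary}

\begin{proof}
These channels clearly admit an $\cR$. Conversely, if $\cR$ exists, $\cN$ has the same range as $\cE$. By the structure theorem, this range is spanned by one state, or is the full matrix algebra, or is spanned by two orthogonal pure states $\proj0,\proj1$.

In the first case $\cN$ is constant. In the second, $\cR$ inverts $\cN$, so $\cN$ is unitary. In the third, $\cN(X)=\sum_k\tr(M_kX)\proj k$ for a measurement $\{M_0,M_1\}$. Since $\cE$ fixes both states, $M_0$ has expectation $1$ on $\cR(\proj0)$ and $0$ on $\cR(\proj1)$. So $M_0$ is a projector of rank one.
\end{proof}

For example, amplitude damping gives commitments and oblivious transfer for every damping parameter strictly between $0$ and $1$.

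Two other consequences are immediate. First, by Corollary~\ref{cor:normal}, a shared state is transparent exactly when local operations convert it reversibly into a mixture of pure states whose label both users know. Every other shared state is complete for secure two-party computation.

Second, wrappings and public oracles are closed under tensor products, so a product of transparent oracles is transparent. Useless oracles therefore cannot activate one another. In particular, the classification is unchanged if one adds trusted coins or the decohering classical channel of~\cite{DB07}.

\section{How Much Must Be Erased}\label{sec:erasure}

An oracle can discard information and still be useless. The oracle that destroys Alice's input is transparent, and so is the one that measures it in a fixed basis and informs only Bob. Opacity is thus the exact form of the erasure condition of~\cite{DB07}. The amount of erasure can also be bounded. The proof guesses the missing register, as in~\cite{DFLS16}; related bounds for particular resources are in~\cite{WW12}.

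\begin{theorem}\label{thm:lower}
A bit commitment protocol with $n$ calls to an oracle of Kraus rank $r$ has error at least $r^{-2n}/10$.
\end{theorem}

\begin{proof}
Let $\epsilon$ be the error; we may assume $\epsilon\le1/10$. Let $\ket{\Psi_b}$ be the purified state after the commit phase. The registers $E$ have total dimension $d\le r^n$. By concealment, some unitary on Alice's side together with $E$ takes $\Psi_0$ to within $\sqrt{2\epsilon}$ of $\Psi_1$.

Alice commits to $0$, so $p_0\ge1-\epsilon$. To open $1$, she applies this unitary with a maximally mixed register of her own in place of $E$, and then opens honestly. The operator inequality
$$
\Psi_0\le d^2\,(\tr_E\Psi_0)\otimes\frac{1_E}d
$$
gives $p_1\ge d^{-2}(1-\epsilon-\sqrt{2\epsilon})\ge d^{-2}/5$. Binding requires $p_1\le2\epsilon$.
\end{proof}

So for every opaque oracle, the optimal error with $n$ calls is $2^{-\Theta(n)}$. To reach error $2^{-k}$, an oracle must withhold $n\log r\ge(k-\log10)/2$ qubits from the users. By Theorem~\ref{thm:go}, $O(k)$ withheld qubits suffice with any opaque oracle.

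\section{Conclusion}

For memoryless finite-dimensional third parties, the argument of Mayers, Lo and Chau is the only obstruction to secure two-party computation. It applies when the third party is a public measurement up to local equivalence. Every other third party gives bit commitment with exponentially small error, and with it oblivious transfer.

The exponent in Theorem~\ref{thm:go} depends on the oracle, and our compactness argument does not estimate it. Our simulators are not efficient, and our protocol uses the noiseless quantum channel. We do not determine commitment rates, which~\cite{WNI03,HW22,Chou26} do for particular families of channels. Oracles that keep a memory between calls remain to be classified.

\end{document}
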